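\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title{A Second-Moment Proof of the Asymptotic Expansion\\ for Sobolev Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sobolev calibration tunes a computer model by minimizing its Sobolev distance to a kernel ridge regression estimate of the physical response. The main theorem of Zhang and Wang (2024) states that the resulting estimator is asymptotically linear at the parametric rate. We give a short proof built on one coordinate identity and one second-moment calculation. It uses no entropy bound, no concentration inequality and no previously known rate for kernel ridge regression, and it allows a data-dependent smoothing parameter. The proof also identifies a bias term. Under the original conditions, and provided that the influence function exists in $L_2$, the claimed expansion holds if and only if this term is negligible. This includes every case that the original argument establishes. Two counterexamples show that the printed theorem is false without these qualifications. The same proof sharpens the known result for physical responses drawn from a Gaussian process.
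\end{abstract}

\section{Introduction}

A computer model of a physical system usually contains parameters that cannot be measured directly. Estimating them from physical observations is called \textit{calibration}. Most models are \textit{imperfect}: no parameter value reproduces the physical response, so one must first decide which value is to be estimated.

\citet{ko} handle the imperfection by placing a Gaussian process prior on the discrepancy. The frequentist approach defines the target as the minimizer of a distance. \citet{tw15,tw16} use the $L_2$ distance, and \citet{wong} study a least squares variant. \citet{zw} use a Sobolev distance, which also measures the shape of the discrepancy. Their main theorem expands the estimation error as an average of independent terms plus $o_\PP(n^{-1/2})$. Their results on asymptotic normality and efficiency rest on this expansion.

The proof in \citet{zw} extends the score equation argument of \citet{tw15}; see also \citet{mvdg}. It introduces an auxiliary ridge problem with a second penalty and splits the score into five terms. These are controlled by Sobolev entropy estimates, two empirical process inequalities \citep{vdg00,vdg14}, an approximation lemma and known rates for kernel ridge regression. The closest alternative is the theory of linear functionals in \citet{tz}, which relies on noiseless regression and on a comparison of empirical and $L_2$ norms. It computes bias and variance over the noise with the smoothing parameter $\lambda$ held fixed. \citet{lzt} apply that method to $L_2$ calibration with a nonrandom $\lambda=O(n^{-1})$. The conditions of \citet{zw} concern larger values of $\lambda$, which may depend on the responses.

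In this work we prove the expansion directly. We write the normal equation of the regression in the eigenbasis of its kernel and collect all sampling fluctuations in one random variable $Z$ that does not involve $\lambda$. A two-line calculation gives $\EE Z^2=O(n^{-1})$, and the Cauchy--Schwarz inequality then bounds every remainder. The ingredients are classical. Linearizing a penalized estimator in a scale of Hilbert spaces goes back at least to \citet{cox}, and it underlies the functional Bahadur representation of \citet{shang}. Hilbert--Schmidt bounds for empirical covariances are standard in learning theory \citep{smale,cdv}. We take power spaces and their embedding in $L_\infty$ from \citet{ss} and \citet{fs}. Our contribution is to arrange these tools so that a single variance bound suffices, and to determine when the expansion holds.

The last point matters because the theorem, as printed in the arXiv version to which we refer throughout, is false in two respects. Its conditions do not guarantee that the influence function exists, and they allow a bias larger than $n^{-1/2}$. We keep all of those conditions, assume that the influence function exists, and give a necessary and sufficient condition for the printed conclusion.

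Section \ref{sec:set} describes the estimator. Section \ref{sec:theory} states the results and compares them with the original statement. Section \ref{sec:gp} treats Gaussian process responses, Section \ref{sec:ex} gives the counterexamples, and Section \ref{sec:con} concludes. The conditions and proofs are in the supplement that follows the references. The complete proof of the main theorem is Section \ref{app:main}.

\section{Sobolev Calibration}\label{sec:set}

\subsection{Background and Setting}

Let $\Omega\subset\RR^d$ be compact and convex. As in the proofs of \citet{zw}, its volume is normalized to one. We observe
\[
y_j=f_p(x_j)+\varepsilon_j,\qquad j=1,\dots,n,
\]
where $f_p$ is the physical response, the $x_j$ are uniform on $\Omega$, and the errors have mean zero and variance $\sigma^2$. The computer model is $f_s(\cdot,\theta)$, with $\theta$ in a compact set $\Theta\subset\RR^q$.

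Write $W^s$ for the $L_2$-based Sobolev space of order $s$ on $\Omega$, and $\langle\cdot,\cdot\rangle$ for the $L_2$ inner product. Fix $m\ge0$ and a Hilbert space $\cH_m$ equal to $W^m$ with equivalent norms. Its inner product has the form
\begin{equation}\label{eq:Hm}
\langle g,h\rangle_{\cH_m}=\sum_j\gamma_j^{-1}\langle g,\phi_j\rangle\langle h,\phi_j\rangle,
\end{equation}
where $\{\phi_j\}$ is an orthonormal basis of $L_2$. The $(\gamma_j,\phi_j)$ are the eigenpairs of the kernel of $\cH_m$, and $\gamma_j=1$ gives $L_2$ calibration. The target is
\[
\theta_S^*=\argmin_{\theta\in\Theta}\|f_p-f_s(\cdot,\theta)\|_{\cH_m}.
\]

\subsection{Estimation of the Calibration Parameter}

Let $\cN_\Phi$ be the reproducing kernel Hilbert space (RKHS) of a kernel $\Phi$, and let $\hat f_s$ be a surrogate for $f_s$. The two steps of the method are
\begin{align}
\hat f_p&=\argmin_{g\in\cN_\Phi}\ \frac1n\sum_{j=1}^n\{y_j-g(x_j)\}^2+\lambda\|g\|_{\cN_\Phi}^2,\label{eq:krr}\\
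\hat\theta_S&=\argmin_{\theta\in\Theta}\ \|\hat f_p-\hat f_s(\cdot,\theta)\|_{\cH_m}.\nonumber
\end{align}
The smoothing parameter $\lambda>0$ may depend on all of the data. We denote the eigenvalues and $L_2$-orthonormal eigenfunctions of $\Phi$ by $\mu_k$ and $e_k$.

\section{Theoretical Properties}\label{sec:theory}

\subsection{Asymptotic Results}

Define
\begin{align}
V&=-\sum_j\gamma_j^{-1}\frac{\partial^2}{\partial\theta\,\partial\theta^{\mathrm T}}\langle f_p-f_s(\cdot,\theta),\phi_j\rangle^2\Big|_{\theta=\theta_S^*},\label{eq:V}\\
A_1&=\sum_j\gamma_j^{-1}\Big\langle\frac{\partial f_s}{\partial\theta}(\cdot,\theta_S^*),\phi_j\Big\rangle\phi_j.\label{eq:A}
\end{align}
The main theorem of \citet[Section 3.1]{zw} asserts that, under their Conditions (C1)--(C6),
\begin{equation}\label{eq:goal}
\hat\theta_S-\theta_S^*=-2V^{-1}\Big(\frac1n\sum_{j=1}^n\varepsilon_jA_1(x_j)\Big)+o_\PP(n^{-1/2}).
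\end{equation}
We restate these conditions in Section \ref{app:cond}. They involve three constants that appear below. The order $m_1>d/2$ is such that $f_p\in\cN_\Phi=W^{m_1}$. The exponent $\epsilon_0>0$ is such that $\lambda=o_\PP(n^{-1/2-\epsilon_0})$. The constant $\kappa\ge0$ measures how rough the computer model may be. The original proof also asserts and uses $A_1\in W^{m_1-\kappa}$, which we list as Condition (C7). Finally, put
\[
b_\lambda(a)=\sum_k\frac{\lambda}{\mu_k+\lambda}\langle f_p,e_k\rangle\langle a,e_k\rangle,\qquad b_\lambda=b_\lambda(A_1)\in\RR^q.
\]

\begin{theorem}\label{thm:main}
Under Conditions (C1)--(C7),
\begin{equation}\label{eq:main}
\hat\theta_S-\theta_S^*=-2V^{-1}\Big(\frac1n\sum_{j=1}^n\varepsilon_jA_1(x_j)-b_\lambda\Big)+o_\PP\big(n^{-1/2}+\|b_\lambda\|_2\big).
\end{equation}
Hence \eqref{eq:goal} holds if and only if $b_\lambda=o_\PP(n^{-1/2})$. Moreover, $\|b_\lambda\|_2\le C\lambda^{1-\kappa/(2m_1)}$, so \eqref{eq:goal} holds whenever
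\begin{equation}\label{eq:kappa}
\kappa\le\frac{4\epsilon_0m_1}{1+2\epsilon_0}.
\end{equation}
\end{theorem}

The proof is in Section \ref{app:main}, and it needs only a finite error variance. When \eqref{eq:goal} holds, the central limit theorem gives
\[
\sqrt n(\hat\theta_S-\theta_S^*)\stackrel{d}{\to}N(0,4\sigma^2V^{-1}WV^{-1}),\qquad W=\int_\Omega A_1A_1^{\mathrm T}.
\]

The next result goes beyond the setting of the original proof. It asks only that $A_1$ exist in $L_2$, so that $W$ is finite. It is proved in Section \ref{app:rough} and is not used for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:rough}
Suppose that Conditions (C1)--(C6) hold and that the series \eqref{eq:A} converges in $L_2$. Then \eqref{eq:main} holds, and \eqref{eq:goal} holds if and only if $b_\lambda=o_\PP(n^{-1/2})$.
\end{proposition}

\subsection{Connection with the Original Statement}\label{sec:orig}

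Two steps of the original proof are not valid under the printed conditions.

\medskip\noindent\textbf{The range of $\kappa$.}
The choice of the auxiliary penalty in that proof requires $(1+4\epsilon_0)(m_1-\kappa)\ge m_1$. This inequality is rearranged there as $\kappa\le m_1/(1+4\epsilon_0)$, the bound that enters (C5). It is in fact equivalent to
\[
\kappa\le\frac{4\epsilon_0m_1}{1+4\epsilon_0}.
\]
The range \eqref{eq:kappa} is strictly larger than this one, and Example \ref{ex:bias} shows that it cannot be enlarged.

In two important cases no restriction beyond the printed one is needed. If $\epsilon_0\ge1/5$, then (C5) implies \eqref{eq:kappa}. If $\lambda$ has the usual order $n^{-2m_1/(2m_1+d)}$, then $\lambda^{1-\kappa/(2m_1)}=o_\PP(n^{-1/2})$, because (C5) implies $m_1-\kappa>d/2$.

\medskip\noindent\textbf{The existence of $A_1$.}
The original proof derives (C7) by treating a power of an RKHS as unchanged when its eigenfunctions are replaced by the $\phi_j$. This can fail even for smooth $\phi_j$, because they may satisfy boundary conditions. Example \ref{ex:bdry} shows that the rate $n^{-1/2}$ can then be lost.

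Condition (C7) does follow from (C5) for $L_2$ calibration, where $A_1=\partial f_s(\cdot,\theta_S^*)/\partial\theta$. It also follows for the power spaces that \citet{zw} propose in order to satisfy (C5); see Section \ref{app:cond}.

\section{Extension to Gaussian Process Responses}\label{sec:gp}

Now let $f_p$ be a centered Gaussian process with covariance $\Phi$ and continuous paths. Let $\hat f_p$ be its posterior mean, which is \eqref{eq:krr} with $\lambda=\sigma^2/n$. The quantities $\theta_S^*$, $V$ and $A_1$ now depend on the path. \citet[Section 4]{zw} give \eqref{eq:goal} in this setting with the weaker remainder $O_\PP(n^{-1/2})$. The proof of Theorem \ref{thm:main} gives more, as we show in Section \ref{app:gp}.

\begin{theorem}\label{thm:gp}
Under Conditions (G1)--(G3) of Section \ref{app:cond}, expansion \eqref{eq:goal} holds, with remainder $o_\PP(n^{-1/2})$.
\end{theorem}

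\section{Examples}\label{sec:ex}

In both examples the errors are standard normal and $\hat f_s=f_s$, so (C1) and (C6) hold. We use the norms $\|\cdot\|_{[r]}$ of Section \ref{app:spaces} and Lemma \ref{lem:krr} of Section \ref{app:main}.

\begin{example}[The bias can dominate]\label{ex:bias}
Let $1/2+\epsilon_0<2m_1/(2m_1+d)$, as (C4) requires. Take any $\kappa$ that is allowed by (C5) but violates \eqref{eq:kappa}. We can then choose $c$ and $r$ with
\[
\frac12+\epsilon_0<c\le\frac{2m_1}{2m_1+d},\qquad 1-\frac{\kappa}{m_1}<r<1,\qquad c(1+r)<1.
\]
Take $m\ge0$ with $2m\le(1-r)m_1$ and $2cm<m_1$. One admissible choice is
\[
d=1,\quad m=1,\quad m_1=4,\quad \epsilon_0=1/20,\quad \kappa=3,\quad c=3/5,\quad r=1/2.
\]
Let $\lambda=n^{-c}$, and define $\cH_m$ by $\phi_k=e_k$ and $\gamma_k=\mu_k^{m/m_1}$. Pick indices $k_1<k_2<\cdots$ with $t_i:=\mu_{k_i}\le2^{-i}$, and set
\[
f_p=\sum_i i^{-1}t_i^{1/2}e_{k_i},\qquad f_s(\cdot,\theta)=\theta\sum_i i^{-1}t_i^{r/2+m/m_1}e_{k_i}.
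\]
The criterion is a strictly convex quadratic in $\theta$, so (C2) and (C3) hold if $\Theta$ is a large interval. Condition (C5) holds with $\alpha_0=2m+rm_1\le m_1$. Condition (C7) holds because $A_1=\sum_ii^{-1}t_i^{r/2}e_{k_i}\in W^{rm_1}$. The consistency required in (C4) follows from Lemma \ref{lem:krr}(i), with $\beta=1$ and $\max(m,d/2)/m_1<\tau<1/(2c)$.

All terms of $b_\lambda$ are nonnegative. For $n=\lfloor t_i^{-1/c}\rfloor$ we have $\lambda\ge t_i$, and the $i$th term alone gives
\[
\sqrt n\,b_\lambda\ge\tfrac14\,i^{-2}\,t_i^{(1+r)/2-1/(2c)}\longrightarrow\infty .
\]
By Theorem \ref{thm:main}, \eqref{eq:goal} is false.
\end{example}

\begin{example}[The influence function need not exist]\label{ex:bdry}
Let $\Omega=[0,1]$ and $m=1$, and let $\cH_1$ be the RKHS of the Mat\'ern kernel $e^{-|x-x'|}$. Integration by parts verifies that
\[
\langle g,h\rangle_{\cH_1}=\tfrac12\int_0^1(gh+g'h')+\tfrac12\{g(0)h(0)+g(1)h(1)\}.
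\]
The eigenfunctions solve $\gamma_j(\phi_j-\phi_j'')=2\phi_j$, so they are smooth. Take $f_p=0$, $f_s(x,\theta)=\theta$, $\Theta=[-1,1]$, $m_1=2$ and $\lambda=n^{-4/5}$. Then $\theta_S^*=0$ and $V=-3$. Conditions (C1)--(C6) hold with $\epsilon_0=1/4$, $\kappa=0$ and $\alpha_0=5$. Here the consistency in (C4) follows from Lemma \ref{lem:krr}(i) with $\beta=1$ and $\tau=1/2$.

The estimator $\hat\theta_S$ is the projection of $\frac23L(\hat f_p)$ onto $\Theta$, where
\[
L(g)=\langle g,1\rangle_{\cH_1}=\tfrac12\Big\{\int_0^1g+g(0)+g(1)\Big\}.
\]
For $g=x^k$ we have $L(g)/\|g\|_{L_2}\ge\frac12\sqrt{2k+1}$. Thus $L$ is unbounded in the $L_2$ norm, and \eqref{eq:A} does not converge in $L_2$.

The rate also fails. Write $L(\hat f_p)=n^{-1}\sum_jv_jy_j$, where the weights $v_j$ depend only on the design. Lemma \ref{lem:krr}(i), applied to noiseless observations of $g=x^k$, gives $n^{-1}\sum_jv_jg(x_j)\to L(g)$ in probability. By the Cauchy--Schwarz inequality and the law of large numbers,
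\[
n^{-1}\sum_jv_j^2\ge(2k+1)/4-o_\PP(1)\qquad\text{for every }k.
\]
Given the design, $\sqrt nL(\hat f_p)$ is normal with variance $n^{-1}\sum_jv_j^2$. Hence $\sqrt n|\hat\theta_S-\theta_S^*|\to\infty$ in probability.
\end{example}

\section{Conclusions and Discussion}\label{sec:con}

The asymptotic linearity of Sobolev calibration follows from the normal equation and one variance bound. The bound does not involve $\lambda$, so a data-driven choice costs nothing in the proof of Theorem \ref{thm:main}, and the same bound covers Gaussian process responses.

Example \ref{ex:bdry} has a practical consequence. A Sobolev inner product on a bounded region can involve boundary values, which cannot be estimated at the parametric rate. Condition (C7) should therefore be checked before \eqref{eq:goal} is used to build confidence intervals. We have not determined the limiting distribution when $A_1$ does not exist in $L_2$.

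\newpage
\appendix
\section*{Supplementary Material}

\section{Notation}

We write
\[
Pg=\int_\Omega g,\qquad P_ng=\frac1n\sum_{j=1}^ng(x_j),\qquad P_n(\varepsilon g)=\frac1n\sum_{j=1}^n\varepsilon_jg(x_j).
\]
The regression error is $u=\hat f_p-f_p$. For $g\in L_2$ we put $g_k=\langle g,e_k\rangle$, and we abbreviate $\langle f_p,e_k\rangle$ to $f_k$. Elements of $W^s$ with $s>d/2$ are identified with their continuous representatives. The constant $C$ does not depend on $n$ or $\lambda$.

\section{Sobolev Spaces and Powers of an RKHS}\label{app:spaces}

Suppose that $\cN_\Phi=W^{m_1}$ with equivalent norms, where $m_1>d/2$. This space embeds injectively, densely and compactly in $L_2$. By the spectral theorem, $\{e_k\}$ is an orthonormal basis of $L_2$ contained in $\cN_\Phi$, we have $0<\mu_k\to0$, and $\langle g,e_k\rangle_{\cN_\Phi}=g_k/\mu_k$. Define
\[
\|g\|_{[r]}^2=\sum_k\mu_k^{-r}g_k^2 .
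\]
We use two standard facts about function spaces. The interior of $\Omega$ is a bounded Lipschitz domain, so both apply.
\begin{enumerate}
\item[(F1)] For $0\le r\le1$, the space $\{g\in L_2:\|g\|_{[r]}<\infty\}$ equals $W^{rm_1}$, with equivalent norms. For $0<r<1$, both are the real interpolation space $[L_2,W^{m_1}]_{r,2}$; see \citet[Theorem 4.6]{ss} and \citet[Section 4]{chm}.
\item[(F2)] The space $W^s$ embeds continuously in $C(\Omega)$ if $s>d/2$, and compactly in $W^{s'}$ if $s>s'\ge0$ \citep{af}.
\end{enumerate}
Let $d/(2m_1)<\tau\le1$. These facts give a constant $M$ with $\sup_xg(x)^2\le M\|g\|_{[\tau]}^2$. In particular, $\sum_kg_ke_k$ converges uniformly to $g$ whenever $\|g\|_{[\tau]}<\infty$. Taking $g=\sum_{k\le K}\mu_k^\tau e_k(x)e_k$ and letting $K\to\infty$ gives
\begin{equation}\label{eq:M}
\sum_k\mu_k^\tau e_k(x)^2\le M\qquad\text{for all }x\in\Omega .
\end{equation}

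\section{Conditions}\label{app:cond}

Conditions (C1)--(C6) are those of \citet{zw}.
\begin{enumerate}
\item[(C1)] The $x_j$ are i.i.d.\ uniform on $\Omega$. The $\varepsilon_j$ are i.i.d., centered, sub-Gaussian and independent of the design.
\item[(C2)] The minimizer $\theta_S^*$ is unique and lies in the interior of $\Theta$.
\item[(C3)] The matrix $V$ in \eqref{eq:V} is invertible.
\item[(C4)] For some $m_1>d/2$ with $m_1\ge m$, we have $\cN_\Phi=W^{m_1}$ with equivalent norms and $f_p\in W^{m_1}$. For some $\epsilon_0>0$,
\[
\lambda=o_\PP(n^{-1/2-\epsilon_0}),\qquad\lambda^{-1}=O_\PP(n^{2m_1/(2m_1+d)}),\qquad\|u\|_{W^m}=o_\PP(1).
\]
\item[(C5)] There are constants $\kappa$ and $\alpha_0$ with
\[
0\le\kappa<\min\Big\{\frac{2m_1^2-m_1d}{2m_1+d},\frac{m_1}{1+4\epsilon_0}\Big\},\qquad\alpha_0>2m+m_1-\kappa,
\]
for which the following hold. The model $f_s$ is twice continuously differentiable in $\theta$, and its second $\theta$-derivatives belong to $C^1(\Omega\times\Theta)$. The function $f_s(\cdot,\theta)$ and its first two $\theta$-derivatives are bounded in $W^{\alpha_0}$, uniformly in $\theta$. Each $\phi_j$ belongs to $W^{\max(\alpha_0,m_1)}$.
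\item[(C6)] The difference $\hat f_s(\cdot,\theta)-f_s(\cdot,\theta)$ and its first $\theta$-derivatives are $o_\PP(n^{-1/2})$ in $W^{2m}$, uniformly in $\theta$.
\item[(C7)] The series \eqref{eq:A} converges in $L_2$, and each coordinate of $A_1$ belongs to $W^{m_1-\kappa}$.
\end{enumerate}
As in the original proof, the derivatives of the surrogate are understood as derivatives of the $\cH_m$-valued map $\theta\mapsto\hat f_s(\cdot,\theta)$. Condition (C5) implies
\begin{equation}\label{eq:half}
m_1-\kappa>\frac{2m_1d}{2m_1+d}>\frac d2 .
\end{equation}

To verify (C7) for power spaces, let $\alpha=\max(\alpha_0,m_1)$. Suppose that $\gamma_j=\tilde\mu_j^{m/\alpha}$, where $(\tilde\mu_j,\phi_j)$ are the eigenpairs of an RKHS equivalent to $W^\alpha$. By (F1) for that RKHS, multiplying the coefficients by $\gamma_j^{-1}$ maps $W^{2m+m_1-\kappa}$ boundedly into $W^{m_1-\kappa}$. Hence (C5) implies (C7).

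For Theorem \ref{thm:gp} we assume the following.
\begin{enumerate}
\item[(G1)] Condition (C1) holds with normal errors, and (C6) holds. The process $f_p$ is independent of the design, the errors and the surrogate. Conditions (C2) and (C3) hold for almost every path.
\item[(G2)] The kernel $\Phi$ is stationary, with Fourier transform of exact order $(1+\|\omega\|_2^2)^{-m_1}$, where $m_1>\max(d,m+d/2)$. The requirements on $f_s$ in (C5) hold with $\alpha_0=2m+m_1$.
\item[(G3)] For some $s>d/2$ and almost every path, \eqref{eq:A} converges in $L_2$ to a function with coordinates in $W^s$.
\end{enumerate}
Condition (G2) implies $\cN_\Phi=W^{m_1}$ \citep[Chapter 10]{wend}. Condition (G3) replaces (C7), and the proof of \citet{zw} uses it with $s=m_1$.

\section{Technical Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We need two lemmas. The first expands a linear functional of $u$, and the second is the usual linearization of a minimum distance estimator.

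\begin{lemma}\label{lem:krr}
Assume (C1), with sub-Gaussianity weakened to $0\le\sigma^2<\infty$, and let $\cN_\Phi=W^{m_1}$. Let $d/(2m_1)<\tau<\beta\le1$ and $\|f_p\|_{[\beta]}<\infty$. Suppose that $\lambda=o_\PP(1)$ and $\lambda^{-\tau}=o_\PP(n^{1/2})$.
\begin{enumerate}
\item[(i)] We have $\|u\|_{[\tau]}=o_\PP(1)$ and, for $0\le\rho\le\beta$,
\[
\|u\|_{[\rho]}=O_\PP\big(n^{-1/2}\lambda^{-(\rho+\tau)/2}+\lambda^{(\beta-\rho)/2}\big).
\]
\item[(ii)] If $\tau<r\le1$ and $\|a\|_{[r]}<\infty$, then
\begin{equation}\label{eq:lin}
\langle u,a\rangle=P_n(\varepsilon a)-b_\lambda(a)+o_\PP(n^{-1/2}),
\end{equation}
and $|b_\lambda(a)|\le\lambda^{(\beta+r)/2}\|f_p\|_{[\beta]}\|a\|_{[r]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{The second moment.} Put $\xi_k=P_n(\varepsilon e_k)$, $\Delta_{kl}=(P_n-P)(e_ke_l)$ and
\[
Z^2=\sum_k\mu_k^\tau\xi_k^2+\sum_{k,l}\mu_k^\tau\mu_l^\tau\Delta_{kl}^2 .
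\]
Since $\EE\xi_k^2=\sigma^2P(e_k^2)/n$ and $\EE\Delta_{kl}^2\le P(e_k^2e_l^2)/n$, inequality \eqref{eq:M} gives
\[
\EE Z^2\le(\sigma^2M+M^2)/n .
\]
Thus $Z=O_\PP(n^{-1/2})$. The norm $\|u\|_{[\tau]}$ is finite, so $\eta_k:=(P_n-P)(ue_k)$ equals $\sum_l\Delta_{kl}u_l$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Z}
\sum_k\mu_k^\tau\xi_k^2\le Z^2,\qquad\sum_k\mu_k^\tau\eta_k^2\le Z^2\|u\|_{[\tau]}^2 .
\end{equation}

\textit{The identity.} The derivative of the objective in \eqref{eq:krr} along $e_k$ vanishes at $\hat f_p$. That is,
\[
P_n(ue_k)+\lambda(u_k+f_k)/\mu_k=\xi_k .
\]
Substituting $P_n(ue_k)=u_k+\eta_k$ and solving for $u_k$ gives
\begin{equation}\label{eq:key}
u_k=w_k(\xi_k-\eta_k)-(1-w_k)f_k,\qquad w_k=\frac{\mu_k}{\mu_k+\lambda}.
\end{equation}
For $0\le t\le1$ the weights satisfy
\begin{equation}\label{eq:w}
w_k\le(\mu_k/\lambda)^t,\qquad1-w_k\le(\lambda/\mu_k)^t .
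\end{equation}
Statements \eqref{eq:Z}--\eqref{eq:w} hold for every sample and every $\lambda>0$, however $\lambda$ is chosen.

\textit{Proof of (i).} Take the norm $\|\cdot\|_{[\rho]}$ in \eqref{eq:key}. Use \eqref{eq:w} with $t=(\rho+\tau)/2$ on the first term and $t=(\beta-\rho)/2$ on the second. By \eqref{eq:Z},
\[
\|u\|_{[\rho]}\le\lambda^{-(\rho+\tau)/2}Z\big(1+\|u\|_{[\tau]}\big)+\lambda^{(\beta-\rho)/2}\|f_p\|_{[\beta]}.
\]
For $\rho=\tau$, the coefficient $\lambda^{-\tau}Z$ is $o_\PP(1)$. We may therefore move $\|u\|_{[\tau]}$ to the left side, which gives $\|u\|_{[\tau]}=o_\PP(1)$. The bound for general $\rho$ follows.

\textit{Proof of (ii).} Multiply \eqref{eq:key} by $a_k$ and sum over $k$. Since $\sum_k\xi_ka_k=P_n(\varepsilon a)$,
\[
\langle u,a\rangle-P_n(\varepsilon a)+b_\lambda(a)=-\sum_k(1-w_k)\xi_ka_k-\sum_kw_k\eta_ka_k .
\]
Use \eqref{eq:w} with $t=(r-\tau)/2$ in the first sum and $w_k\le1$ in the second. By the Cauchy--Schwarz inequality and \eqref{eq:Z}, the right side is at most
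\[
Z\big(\lambda^{(r-\tau)/2}\|a\|_{[r]}+\|u\|_{[\tau]}\|a\|_{[\tau]}\big)=o_\PP(n^{-1/2})
\]
in absolute value. The bound on $b_\lambda(a)=\sum_k(1-w_k)f_ka_k$ follows from \eqref{eq:w} with $t=(\beta+r)/2$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:theta}
Assume (C2), (C3), (C6), and the requirements on $f_s$ in (C5) for some $\alpha_0>\max(m,d/2)$. Suppose that $f_p\in W^m$, that $\|u\|_{W^m}=o_\PP(1)$, and that \eqref{eq:A} converges in $L_2$. Then
\[
\hat\theta_S-\theta_S^*=-2\{V^{-1}+o_\PP(1)\}\{\langle u,A_1\rangle+o_\PP(n^{-1/2})\}.
\]
\end{lemma}

\begin{proof}
Write $F(\theta)=f_s(\cdot,\theta)$ and $\hat F(\theta)=\hat f_s(\cdot,\theta)$. The map $F$ and its first two derivatives are bounded in $W^{\alpha_0}$ and are continuous in $\theta$ at each $x$. By (F2), their ranges are relatively compact in $\cH_m\cap C(\Omega)$, so they are continuous as maps into that space. Integrating along segments shows that $F$ is a $C^2$ map into $\cH_m$ near $\theta_S^*$.

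By the triangle inequality and (C6), $\|\hat f_p-\hat F(\theta)\|_{\cH_m}$ converges to $\|f_p-F(\theta)\|_{\cH_m}$ in probability, uniformly in $\theta$. The limit is continuous and has a unique minimizer on the compact set $\Theta$. Hence $\hat\theta_S\to\theta_S^*$ in probability, and we may work on the event that $\hat\theta_S$ lies in a small ball around $\theta_S^*$ inside $\Theta$.

Define
\[
S(g,\theta)=-\nabla_\theta\|g-F(\theta)\|_{\cH_m}^2=2\langle g-F(\theta),\nabla F(\theta)\rangle_{\cH_m}.
\]
Its Jacobian $\partial_\theta S$ is jointly continuous in $(g,\theta)$. Expanding its inner products by \eqref{eq:Hm} gives $\partial_\theta S(f_p,\theta_S^*)=V$. Since $S(f_p,\theta_S^*)=0$, equations \eqref{eq:Hm} and \eqref{eq:A} also give
\[
S(\hat f_p,\theta_S^*)=2\langle u,\nabla F(\theta_S^*)\rangle_{\cH_m}=2\langle u,A_1\rangle .
\]
The first-order condition for $\hat\theta_S$ is $\langle\hat f_p-\hat F(\hat\theta_S),\nabla\hat F(\hat\theta_S)\rangle_{\cH_m}=0$. Both factors have norm $O_\PP(1)$, so by (C6), replacing $\hat F$ by $F$ changes this inner product by $o_\PP(n^{-1/2})$. Therefore
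\[
o_\PP(n^{-1/2})=S(\hat f_p,\hat\theta_S)=2\langle u,A_1\rangle+V_n(\hat\theta_S-\theta_S^*),
\]
where $V_n=\int_0^1\partial_\theta S(\hat f_p,\theta_S^*+t(\hat\theta_S-\theta_S^*))\,dt$. By continuity, $V_n\to V$ in probability, and (C3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r=1-\kappa/m_1$. By \eqref{eq:half} and $m_1>d/2$, we can choose $\tau$ with
\[
\frac d{2m_1}<\tau<\min\Big\{r,\frac{2m_1+d}{4m_1}\Big\}.
\]
Then (C4) gives $\lambda^{-\tau}=o_\PP(n^{1/2})$. By (C7) and (F1), Lemma \ref{lem:krr}(ii) applies with $\beta=1$ to each coordinate of $A_1$. Inserting \eqref{eq:lin} in Lemma \ref{lem:theta}, and using $P_n(\varepsilon A_1)=O_\PP(n^{-1/2})$, gives \eqref{eq:main}.

If $b_\lambda=o_\PP(n^{-1/2})$, then \eqref{eq:main} reduces to \eqref{eq:goal}. Conversely, subtracting \eqref{eq:goal} from \eqref{eq:main} gives $\|b_\lambda\|_2=o_\PP(n^{-1/2}+\|b_\lambda\|_2)$, which forces $b_\lambda=o_\PP(n^{-1/2})$. Finally, Lemma \ref{lem:krr}(ii) and (C4) give
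\[
\|b_\lambda\|_2\le C\lambda^{1-\kappa/(2m_1)}=o_\PP\big(n^{-(1/2+\epsilon_0)(1-\kappa/(2m_1))}\big).
\]
The product $(1/2+\epsilon_0)(1-\kappa/(2m_1))$ is at least $1/2$ exactly when \eqref{eq:kappa} holds.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rough}}\label{app:rough}

By the preceding argument, it suffices to prove \eqref{eq:lin} for an arbitrary nonzero $a\in L_2$. Choose $\tau>d/(2m_1)$ and $c>2m_1/(2m_1+d)$ with $c\tau<1/2$. Put $\nu_0=n^{-c}$, $\nu_1=n^{-1/2}$ and $I=[\nu_0,\nu_1]$. By (C4), $\PP(\lambda\in I)\to1$. Lemma \ref{lem:krr}(i) then gives $\|u\|_{[\tau]}=O_\PP(n^{-\delta})$ for some $\delta>0$.

Let $w_k(\nu)=\mu_k/(\mu_k+\nu)$ and $a^{(\nu)}=\sum_kw_k(\nu)a_ke_k$. The map $\nu\mapsto a^{(\nu)}$ is $C^1$ from $(0,\infty)$ into $\cN_\Phi$. Identity \eqref{eq:key} gives
\begin{equation}\label{eq:rough}
\langle u,a\rangle+b_\lambda(a)=P_n(\varepsilon a^{(\lambda)})-(P_n-P)(ua^{(\lambda)}).
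\end{equation}

\textit{The second term.} Define the seminorm $Y$ by $Y(g)^2=\sum_k\mu_k^\tau\{(P_n-P)(ge_k)\}^2$. Then $|(P_n-P)(ug)|\le\|u\|_{[\tau]}Y(g)$. For nonrandom $g$, inequality \eqref{eq:M} gives $\EE Y(g)^2\le M\|g\|_{L_2}^2/n$. Since $\|\partial_\nu a^{(\nu)}\|_{L_2}\le\|a\|_{L_2}/\nu$,
\[
\EE\sup_{\nu\in I}Y(a^{(\nu)})\le\EE Y(a^{(\nu_1)})+\int_I\EE Y(\partial_\nu a^{(\nu)})\,d\nu=O(n^{-1/2}\log n).
\]
The second term of \eqref{eq:rough} is thus $O_\PP(n^{-1/2-\delta}\log n)=o_\PP(n^{-1/2})$.

\textit{The first term.} Let $G(\nu)=\sqrt nP_n(\varepsilon a^{(\nu)})$. The variance of $G(\nu_0)-\sqrt nP_n(\varepsilon a)$ is $\sigma^2\|a^{(\nu_0)}-a\|_{L_2}^2$, which tends to zero. It remains to show that $\sup_{\nu\in I}|G(\nu)-G(\nu_0)|=o_\PP(1)$.

The event $\sum_{k,l}\mu_k^\tau\mu_l^\tau\Delta_{kl}^2\le\nu_0^{2\tau}$ depends only on the design. Its probability tends to one, because $Z=O_\PP(n^{-1/2})$ and $c\tau<1/2$. On this event, every $g\in\cN_\Phi$ satisfies
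\[
P_ng^2\le\|g\|_{L_2}^2+\nu_0^\tau\|g\|_{[\tau]}^2\le2\sum_k(1+\nu_0/\mu_k)g_k^2 .
\]
For $\nu<\nu'$ in $I$ we have $0\le w_k(\nu)-w_k(\nu')\le(1+\nu_0/\mu_k)^{-1}$. Hence
\[
P_n(a^{(\nu)}-a^{(\nu')})^2\le2\{\Lambda(\nu')-\Lambda(\nu)\},\qquad\Lambda(\nu)=\sum_k\{1-w_k(\nu)\}a_k^2 .
\]
Expanding the fourth moment of a sum of independent centered variables gives, on the same event,
\[
\EE\big[\{G(\nu')-G(\nu)\}^4\mid x_1,\dots,x_n\big]\le12\,\EE\varepsilon_1^4\,\{\Lambda(\nu')-\Lambda(\nu)\}^2 .
\]

We finish with Kolmogorov's dyadic argument. The function $\Lambda$ is continuous and strictly increasing, with $\Lambda(0+)=0$. Divide $I$ into $2^i$ intervals with equal increments of $\Lambda$. The largest absolute increment of $G$ over these intervals has conditional $L_4$ norm at most $C\,2^{-i/4}\Lambda(\nu_1)^{1/2}$. Since $G$ is continuous, summing over $i\ge0$ bounds the conditional $L_4$ norm of $\sup_{\nu\in I}|G(\nu)-G(\nu_0)|$ by $C\Lambda(\nu_1)^{1/2}$. This tends to zero, which proves \eqref{eq:lin}. \qed

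\subsection{Proof of Theorem \ref{thm:gp}}\label{app:gp}

Let $r=\min(s/m_1,1)$. By (G2) and (G3), we can choose $\tau$ with
\[
d/(2m_1)<\tau<\min\{1/2,\ r,\ 1-m/m_1\}.
\]
Put $\beta=1-\tau$, so that $\beta>\max(\tau,m/m_1)$. Since $\EE f_k^2=\mu_k$, integrating \eqref{eq:M} gives $\EE\|f_p\|_{[\beta]}^2=\sum_k\mu_k^\tau\le M$. Thus $\|f_p\|_{[\beta]}<\infty$ almost surely.

Condition on the path $f_p$. Lemma \ref{lem:krr} applies because $\lambda=\sigma^2/n$ and $\tau<1/2$. Part (i) with $\rho=m/m_1$ gives $\|u\|_{W^m}=o_\PP(1)$, since $\rho+\tau<1$ and $\rho<\beta$. Part (ii) gives \eqref{eq:lin} for each coordinate of $A_1$, with
\[
b_\lambda=O(n^{-(1-\tau+r)/2})=o(n^{-1/2}).
\]
Lemma \ref{lem:theta} now yields \eqref{eq:goal} conditionally on almost every path. The bounded convergence theorem removes the conditioning. \qed

\end{document}
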